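\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,thmtools,thm-restate,enumitem,hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\KL}[2]{D(#1 \,\|\, #2)}
\newcommand{\cL}{\mathcal{L}}

\title{Approximate aggregation of evaluations without unanimity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kalai, Mossel and Keller showed that Arrow's theorem is robust: a voting rule that rarely produces a paradox is close to one that never does. Filmus studied the predicates, over arbitrary finite alphabets, all of whose consistent aggregators are dictatorships or certificates.

We show that every such impossibility theorem is robust. An aggregator that is inconsistent with probability $\delta$ is $O(\delta^c)$-close to a consistent one, where the constants do not depend on the number of voters. The same holds whenever the consistency of every exact aggregator is guaranteed by the ballots of boundedly many voters, even if the input and output predicates differ. This proves a conjecture of Alekseev and Filmus for all such predicates, with polynomial bounds.

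For every predicate whose surjective aggregators are dictatorial, we prove a quantitative impossibility theorem with the optimal distance $O(\delta)$. The proofs use only entropy and couplings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that $n$ voters rank three candidates, and that society decides each of the three pairwise contests by applying a Boolean function to the votes cast in that contest. By Arrow's theorem~\cite{Arrow63}, if the result is never cyclic and unanimous preferences are respected, then a single voter decides everything. Kalai~\cite{Kalai02} asked whether anything is gained by tolerating cycles with small probability. The work of Kalai, Mossel~\cite{Mossel12} and Keller~\cite{Keller12} shows that very little is.

\begin{theorem}[Kalai, Mossel, Keller] \label{thm:KMK}
Suppose that the rankings are independent and uniformly random, and that $f_1,f_2,f_3\colon \{0,1\}^n \to \{0,1\}$ produce a cycle with probability $\delta$. Then each function can be changed on an $O(\delta^{1/3})$ fraction of its inputs so that a cycle is never produced.
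\end{theorem}

A rule that never produces a cycle either copies or reverses the ranking of one voter, or fixes the results of two contests in advance. Unanimity plays no role in \Cref{thm:KMK}, since unanimous profiles are exponentially unlikely.

The exact side of this picture has been extended far beyond rankings. In the framework of Rubinstein and Fishburn~\cite{RF86}, each voter evaluates $m$ issues, and a predicate specifies which evaluations are consistent. Dokow and Holzman~\cite{DH10a,DH10c} and Szegedy and Xu~\cite{SX15} studied the predicates that satisfy Arrow's theorem. Filmus~\cite{Filmus25} removed the assumption of unanimity. He called a predicate \emph{trivial} if all of its consistent aggregators are dictatorships or certificates, and showed that triviality can be checked on two voters. He later extended this to pairs of predicates~\cite{Filmus26b}.

The quantitative side, whose general study was begun by Nehama~\cite{Nehama13}, is less complete. Following~\cite{FLMM20,CFMMS22}, Alekseev and Filmus~\cite{AF25} proved that over $\{0,1\}$, an almost consistent aggregator is always close to a consistent one, with bounds of tower type. They conjectured the same for all finite alphabets. They proved the conjecture for \emph{flexible} predicates, in which for each issue, some consistent evaluation stays consistent however that issue is changed. Flexibility fails for predicates that express an exact constraint, such as dividing a budget or assigning distinct positions. Results for such predicates have relied on their particular structure. For permutations, Falik and Friedgut~\cite{FF14} use representation theory, and Filmus~\cite{Filmus26a} uses a spectral argument that requires a symmetric distribution.

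\medskip

We prove that the exact theorem always implies the quantitative one. Every trivial predicate, over any finite alphabets, satisfies an analog of \Cref{thm:KMK} with a polynomial bound.

\subsection*{Setup}

\paragraph{Predicates} We work with non-empty predicates $P \subseteq \Sigma_1 \times \cdots \times \Sigma_m$ and $Q \subseteq \Delta_1 \times \cdots \times \Delta_m$ over finite alphabets. The elements of $P$ are \emph{ballots}, and those of $Q$ are the consistent outcomes. We always assume that $|\Sigma_i| \ge 2$ and that $P$ projects onto each $\Sigma_i$. When $Q$ is not mentioned, $Q = P$. As in~\cite{Filmus25}, $P$ is \emph{non-degenerate} if moreover membership in $P$ depends on each of the $m$ issues.

\paragraph{Polymorphisms} A \emph{profile} is a tuple $x = (x_1,\dots,x_n) \in P^n$. An \emph{aggregator} is a tuple $f = (f_1,\dots,f_m)$ of functions $f_i\colon \Sigma_i^n \to \Delta_i$. We regard $f_i$ as a function on $P^n$ which depends only on the entries $x_{1,i},\dots,x_{n,i}$, and write $f(x) = (f_1(x),\dots,f_m(x))$. The aggregator is a \emph{polymorphism} of $(P,Q)$ if $f(x) \in Q$ for every profile $x$.

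\paragraph{Approximation} Fix $\alpha > 0$. Profiles are drawn from a product distribution $\mu = \mu_1 \times \cdots \times \mu_n$, where $\mu_j(a) \ge \alpha$ for every voter $j$ and ballot $a \in P$. For $0 < \delta < 1$, an aggregator $f$ is a \emph{$\delta$-approximate polymorphism} if $\Pr[f(x) \notin Q] \le \delta$. Two aggregators $f,f'$ are \emph{$\epsilon$-close} if $\Pr[f_i(x) \neq f'_i(x)] \le \epsilon$ for all $i$.

Constants, including those in $O(\cdot)$, may depend on $P$, $Q$, $\alpha$ and the parameter $k$ below. They never depend on $n$, $\delta$ or $f$.

\paragraph{Triviality} We recall the definitions of~\cite{Filmus25}. Let $\Phi$ be a set of tuples $(\phi_1,\dots,\phi_m)$ of maps $\phi_i\colon \Sigma_i \to \Sigma_i$. A polymorphism $f$ of $P$ has
\begin{itemize}
\item \emph{dictatorial type} if $f_i(x) = \phi_i(x_{j,i})$ for all $i$, for some voter $j$ and some tuple in $\Phi$;
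\item \emph{certificate type} if some of the $f_i$ are constant, and every tuple having these constant values belongs to~$P$.
\end{itemize}
The predicate $P$ is \emph{$\Phi$-trivial} if each of its polymorphisms has one of the two types. By~\cite[Theorem~1.3]{Filmus25}, a non-degenerate predicate is $\Phi$-trivial as soon as this holds for $n = 2$.

\paragraph{Certifying sets} We will use a more general notion. A set $U \subseteq [n]$ \emph{certifies} an aggregator $f$ if
\[
 (f_1(x^1),\dots,f_m(x^m)) \in Q \quad \text{for all profiles } x^1,\dots,x^m \text{ that agree on } U.
\]
In words, the outcome is consistent whenever the voters in $U$ are consistent, even if the others are not. We say that $f$ is \emph{$k$-certified} if some set of at most $k$ voters certifies it. This covers the notions of triviality in~\cite{Filmus25,Filmus26b}:
\begin{enumerate}
\item Polymorphisms of certificate type are $0$-certified. So are those of \emph{box type}~\cite{Filmus26b}, for which the product of the ranges of the $f_i$ lies inside $Q$.
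\item Polymorphisms of dictatorial type are $1$-certified.
\item Polymorphisms of \emph{dictatorial-certificate type} are $m$-certified. In this type, proposed in~\cite{Filmus25} to model elections with four or more candidates, some of the $f_i$ depend on at most one voter each, and their values always force consistency.
\end{enumerate}

\subsection*{Results}

Our main result is the conjecture of Alekseev and Filmus, with a polynomial bound, for all predicates whose polymorphisms are certified by boundedly many voters.

\begin{restatable}{theorem}{thmmain} \label{thm:main}
Suppose that every polymorphism of $(P,Q)$ is $k$-certified. Then there are constants $c,C > 0$ such that every $\delta$-approximate polymorphism of $(P,Q)$ is $C\delta^c$-close to a polymorphism of $(P,Q)$.
\end{restatable}

We prove \Cref{thm:main} in \Cref{sec:main}, using tools developed in \Cref{sec:ensembles}.

\medskip

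Our second result needs no assumption on the predicates. A \emph{minor} of $f$ is an aggregator obtained by fixing the ballots of some voters, and partitioning the others into \emph{blocs}, each of which casts a common ballot. The blocs are the voters of the minor. Every approximate polymorphism has a small minor which is exact, and which retains both its range and its dependence on few voters.

\begin{restatable}{theorem}{thmminor} \label{thm:minor}
For all $P,Q,k$ there are constants $c,\delta_0,N > 0$ such that the following holds. If $\delta \le \delta_0$, then every $\delta$-approximate polymorphism $f$ of $(P,Q)$ has a minor $g$ with at most $N$ blocs such that:
\begin{enumerate}[label=(\alph*)]
\item $g$ is a polymorphism of $(P,Q)$.
\item Every outcome $q$ with $\Pr[f(x) = q] \ge \delta^c$ is attained by $g$.
\item If $g_i$ depends on at most $k$ blocs, then each of them is a single voter, and $f_i$ agrees with $g_i$, viewed as a function of these voters, with probability at least $1 - \delta^c$.
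\end{enumerate}
\end{restatable}

In particular, suppose that a set of outcomes can be produced, each with probability bounded away from zero, by aggregators whose error tends to zero. Then it can be produced by $N$ voters with no error at all. We prove \Cref{thm:minor} in \Cref{sec:minor}.

\medskip

\Cref{thm:minor} lets us use impossibility theorems that apply only to aggregators with a large range. Wilson~\cite{Wilson72} replaced unanimity in Arrow's theorem by an assumption of this kind. Accordingly, call $P$ a \emph{Wilson domain} if every polymorphism in which all $f_i$ are onto is a \emph{dictatorship}: $f_i(x) = \phi_i(x_{j,i})$ for one voter $j$ and permutations $\phi_1,\dots,\phi_m$. Nothing is assumed about the other polymorphisms.

\begin{restatable}{theorem}{thmwilson} \label{thm:wilson}
Let $P$ be a Wilson domain. There are constants $c,C > 0$ such that the following holds. If $f$ is a $\delta$-approximate polymorphism of $P$, and $\Pr[f_i(x) = \sigma] \ge C\delta^c$ for all $i$ and all $\sigma \in \Sigma_i$, then $f$ is $(2\delta/\alpha)$-close to a polymorphism which is a dictatorship.
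\end{restatable}

The theorem is best possible in two respects. Its conclusion fails for every $P$ that is not a Wilson domain, as we see by fixing a counterexample and letting $\delta \to 0$. Also, the linear dependence on $\delta$ cannot be improved, since we can corrupt a dictatorship on a set of measure about $\delta$. We prove \Cref{thm:wilson} in \Cref{sec:wilson}.

\medskip

Together, these results give the quantitative form of the main theorem of~\cite{Filmus25}.

\begin{restatable}{theorem}{thmtrivial} \label{thm:trivial}
Let $P$ be non-degenerate and $\Phi$-trivial for $n = 2$. There are constants $c,C > 0$ such that every $\delta$-approximate polymorphism of $P$ is $C\delta^c$-close to a polymorphism of dictatorial type or of certificate type.

If $\Phi$ consists of tuples of permutations, then it is either $C\delta$-close to a polymorphism of dictatorial type, or $C\delta^c$-close to one of certificate type.
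\end{restatable}

We prove \Cref{thm:trivial} in \Cref{sec:trivial}, where we also apply it to budgets and to classification. In the latter case it strengthens the main theorem of~\cite{Filmus26a}.

\paragraph{Method} A profile conditioned on an event of probability $\eta$ can be generated voter by voter, using biases whose squares sum to $O(\log(1/\eta))$ on average. Marton's sequential coupling~\cite{Marton96} places several such profiles close to each other. Our starting observation is that every \emph{hybrid} of the coupled profiles obeys a similar bound on its biases. If $\delta$ is a sufficiently high power of $\eta$, then with good probability no hybrid has an inconsistent outcome, and so the hybrids form an exact polymorphism. We then apply the exact impossibility theorem to this polymorphism.

Combinatorial subspaces whose points all look typical were used in the Polymath proof of the density Hales--Jewett theorem~\cite{Polymath12}; here the subspace is adapted to the aggregator. The arguments that locate individual voters are modeled on the ultrafilter proof of Arrow's theorem~\cite{KS72} and on junta testing~\cite{FKRSS04}. The final rounding step is similar to the one in~\cite{AF25}.

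\section*{Open questions}

We do not prove the conjecture of Alekseev and Filmus for all predicates, and a polynomial bound cannot hold for all pairs $(P,Q)$. Indeed, let $P = \{((a,b),(b,c),(c,a)) : a,b,c \in \{0,1\}\}$ with the uniform distribution, and let $Q = \{0,1\}^3 \setminus \{(1,1,1)\}$. An aggregator is then a tripartite graph whose parts are copies of $\{0,1\}^n$, and its error is its triangle density. A polynomial bound would contradict the lower bound of Ruzsa and Szemer\'edi~\cite{RS78} for triangle removal.

Our exponents are very small, whereas the exponent $1/3$ in \Cref{thm:KMK} is optimal~\cite{Keller12}. What is the best exponent for a given trivial predicate and distribution?

Finally, can the minor in \Cref{thm:minor} be chosen so that it nearly preserves the distribution of the outcome, rather than only its likely values?

\section{Ensembles of profiles}
\label{sec:ensembles}

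In this section we develop the couplings used in all of our proofs. We write $d$ for total variation distance and $D$ for relative entropy, with natural logarithms.

An \emph{ensemble} is a random tuple $X = (X^1,\dots,X^r)$ of profiles, with an arbitrary joint distribution. Its $j$th \emph{row} is $X_j = (X^1_j,\dots,X^r_j) \in P^r$. A row of the form $(a,\dots,a)$ is \emph{constant}. Let $\bar\mu_j$ be the distribution of the constant row $(a,\dots,a)$ for $a \sim \mu_j$, and let $p_j$ be the conditional distribution of $X_j$ given $X_1,\dots,X_{j-1}$. Define
\[
 \cost(X) = \sum_{j=1}^n \Ex\bigl[d(p_j,\bar\mu_j)^2\bigr].
\]
Since $d(\cdot,\bar\mu_j)^2$ is convex, conditioning on more information than $X_1,\dots,X_{j-1}$ can only increase the $j$th term.

We first treat ensembles that consist of one profile.

\begin{lemma} \label{lem:single}
\leavevmode
\begin{enumerate}[label=(\alph*)]
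\item If $X$ has the distribution $\mu$ conditioned on a set $E$, then $\cost(X) \le \ln(1/\mu(E))$.
\item If $X$ is any random profile and $\mu(B) \le \beta < 1$, then
\[
 \Pr[X \in B] \le \frac{2\cost(X)/\alpha + 1}{\ln(1/\beta)}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the chain rule, $\KL{X}{\mu} = \sum_j \Ex[\KL{p_j}{\mu_j}]$. Pinsker's inequality and the $\chi^2$ bound give
\[
 2d(p_j,\mu_j)^2 \le \KL{p_j}{\mu_j} \le \sum_{a \in P} \frac{(p_j(a) - \mu_j(a))^2}{\mu_j(a)} \le \frac{2}{\alpha} d(p_j,\mu_j)^2.
\]
Hence $2\cost(X) \le \KL{X}{\mu} \le 2\cost(X)/\alpha$. In (a) we have $\KL{X}{\mu} = \ln(1/\mu(E))$. For (b), data processing gives $\KL{X}{\mu} \ge \Pr[X \in B] \ln(1/\beta) - \ln 2$.
\end{proof}

Ensembles of small cost are closed under three operations.

\begin{lemma} \label{lem:operations}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Substitution. Let $Y_j = \psi_j(X_j)$, where $\psi_j\colon P^r \to P^{r'}$ are fixed maps. Suppose that all but $t$ of these maps send $(a,\dots,a)$ to $(a,\dots,a)$ for every $a \in P$. Then $\cost(Y) \le \cost(X) + t$.
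\item Conditioning. Let $E$ be an event determined by $X$, of probability at least $\theta > 0$. Then $X$ conditioned on $E$ has cost at most $(2\cost(X) + 1)/\theta$.
\item Merging. Any $R$ ensembles, each of cost at most $\lambda$, can be coupled so that their concatenation has cost at most $R^2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), condition on $X_1,\dots,X_{j-1}$, which determine $Y_1,\dots,Y_{j-1}$. The distribution of $Y_j$ is the image of $p_j$ under $\psi_j$. If $\psi_j$ is not exceptional then it maps $\bar\mu_j$ to $\bar\mu_j$, and it does not increase total variation distance. Each exceptional $j$ contributes at most $1$.

For (b), let $p'_j$ be the distribution of $X_j$ given $X_1,\dots,X_{j-1}$ and $E$. By the triangle inequality and Pinsker's inequality,
\[
 d(p'_j,\bar\mu_j)^2 \le \KL{p'_j}{p_j} + 2d(p_j,\bar\mu_j)^2.
\]
Sum over $j$ and take the expectation given $E$. By the chain rule, the first terms contribute $\ln(1/\Pr[E]) \le 1/\theta$. The second terms contribute at most $2\cost(X)/\theta$.

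For (c), we generate the rows in order. At step $j$, let $p_j^s$ be the distribution that the $s$th ensemble prescribes for its next row, given its own earlier rows. Sample a fresh ballot $a \sim \mu_j$. For each $s$, take an optimal coupling of $p_j^s$ and $\bar\mu_j$, and sample its first component conditioned on the second being $(a,\dots,a)$.

Given all earlier rows, the new row of the $s$th ensemble has distribution $p_j^s$. Hence each ensemble has the correct distribution. The concatenated row differs from $(a,\dots,a)$ with probability at most $\sum_s d(p_j^s,\bar\mu_j)$. The square of this sum is at most $R \sum_s d(p_j^s,\bar\mu_j)^2$, and summing over $j$ completes the proof.
\end{proof}

We now define the hybrids of an ensemble $X$ of $r$ profiles. Fix a partition $\cL$ of $[n]$ into classes, some of which may be empty, and a set $J \subseteq [n]$. Let $\ell(j)$ be the class of $j$. Let $I$ consist of the elements of $J$ together with all pairs $(\ell,u)$, where $\ell$ is a class and $u \in P^r$ is a non-constant row. For $v \in P^I$, define a profile $X[v]$ by
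\[
 X[v]_j =
 \begin{cases}
 v_j & \text{if } j \in J, \\
 a & \text{if } j \notin J \text{ and } X_j = (a,\dots,a), \\
 v_{(\ell(j),X_j)} & \text{otherwise}.
 \end{cases}
\]
The \emph{span} of $X$ is the random set $\{X[v] : v \in P^I\}$. If we do not specify $J$ then $J = \emptyset$.

The span contains $X^1,\dots,X^r$. Restricting an aggregator to the span gives a minor with at most $|I|$ blocs. Each bloc lies inside one class, and each voter in $J$ is a bloc.

\begin{lemma} \label{lem:span}
Let $X$ be an ensemble of $r$ profiles with cost at most $\lambda$, where $\lambda \ge 1$. Suppose that $\cL$ has at most $L$ classes, and that $|J| \le L$. If $\mu(B) \le \beta < 1$, then the span of $X$ meets $B$ with probability at most $K\lambda/\ln(1/\beta)$, where $K$ depends only on $r,L,|P|,\alpha$.
\end{lemma}
\begin{proof}
For fixed $v$, the profile $X[v]$ is obtained from $X$ by substitution, and so has cost at most $\lambda + L$. Apply \Cref{lem:single}(b), and take a union bound over the at most $|P|^{L + L|P|^r}$ choices of $v$.
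\end{proof}

\section{Main result}
\label{sec:main}

This section is devoted to the proof of the following theorem.

\thmmain*

We assume throughout the section that every polymorphism of $(P,Q)$ is $k$-certified, and we put $M = 2^m$. The proof has three steps. We first show that the certifying sets of exact polymorphisms satisfy a sunflower property. We then define an analog of certifying sets for approximate polymorphisms, and transfer the exact properties to it. Finally, we use these properties to find $k$ voters who nearly certify the given aggregator.

\subsection*{Exact polymorphisms}

Call $T \subseteq [m]$ \emph{free} if $P$ projects onto $\prod_{i \in T} \Sigma_i$. For outcomes $w,z$, let $w|_{T \gets z}$ be the outcome that agrees with $z$ on $T$ and with $w$ elsewhere.

\begin{lemma} \label{lem:free}
Suppose that $w|_{T \gets z} \notin Q$, while $w|_{T' \gets z} \in Q$ for every proper subset $T'$ of $T$. Then $T$ is free.
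\end{lemma}
\begin{proof}
Suppose not, and let $S \subseteq T$ be a minimal set that is not free. Choose $\sigma \in \prod_{i \in S} \Sigma_i$ which does not extend to a ballot, and choose $i_0 \in S$. We define an aggregator $g$ on $k+1$ voters. The function $g_i$ outputs $z_i$ in the following cases, and $w_i$ otherwise:
\begin{itemize}
\item $i \in T \setminus S$;
\item $i \in S \setminus \{i_0\}$, and every voter has the entry $\sigma_i$ on issue $i$;
\item $i = i_0$, and some voter has the entry $\sigma_{i_0}$ on issue $i_0$.
\end{itemize}
No ballot extends $\sigma$, so on each profile these cases apply only to a proper subset of $T$. Thus $g$ is a polymorphism.

By minimality, some ballot $a$ agrees with $\sigma$ on $S \setminus \{i_0\}$. Let $b$ be a ballot with $b_{i_0} = \sigma_{i_0}$. Given a set $U$ of at most $k$ voters, choose $j \notin U$. Let $x^i = (a,\dots,a)$ for $i \neq i_0$, and let $x^{i_0}$ be the same profile with the $j$th ballot replaced by $b$. These profiles agree on $U$, and $(g_1(x^1),\dots,g_m(x^m)) = w|_{T \gets z} \notin Q$. Hence $g$ is not $k$-certified, which is a contradiction.
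\end{proof}

\begin{lemma} \label{lem:sunflower-exact}
Let $g$ be a polymorphism, and let $U,V_1,\dots,V_M$ be pairwise disjoint sets of voters. If $U \cup V_t$ certifies $g$ for every $t$, then $U$ certifies $g$.
\end{lemma}
\begin{proof}
We index the $M$ sets as $V_T$, where $T \subseteq [m]$. Let $x^1,\dots,x^m$ agree on $U$, and let $z_i = g_i(x^i)$. Choose a profile $x^0$ which agrees with them on $U$, and has the following property: if $T$ is free, $j \in V_T$ and $i \in T$, then $x^0_{j,i} = x^i_{j,i}$. This is possible by the definition of a free set. Let $w = g(x^0) \in Q$.

If $z \notin Q$, then there is a minimal set $T$ such that $w|_{T \gets z} \notin Q$. By \Cref{lem:free}, $T$ is free. For $i \notin T$, let $y^i = x^0$. For $i \in T$, let $y^i$ agree with $x^0$ on $V_T$ and with $x^i$ elsewhere. In the latter case $y^i$ and $x^i$ have the same entries on issue $i$, and so $g_i(y^i) = z_i$.

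The profiles $y^1,\dots,y^m$ all agree with $x^0$ on $U \cup V_T$. Since this set certifies $g$, we get $w|_{T \gets z} \in Q$, a contradiction.
\end{proof}

\subsection*{Safe sets}

Fix a $\delta$-approximate polymorphism $f$. Let $B = \{x : f(x) \notin Q\}$ and $\Lambda = \ln(1/\delta)$.

A \emph{witness against} $U \subseteq [n]$ is an ensemble $(X^1,\dots,X^m)$ such that with probability $1$, the profiles agree on $U$ and $(f_1(X^1),\dots,f_m(X^m)) \notin Q$. The set $U$ is \emph{$\lambda$-safe} if no witness against it has cost at most $\lambda$. This property is preserved when we enlarge $U$ or decrease $\lambda$.

The first lemma explains why we look for a small safe set.

\begin{lemma} \label{lem:rounding}
If a set $J$ of at most $k$ voters is $\lambda$-safe, then $f$ is $O(e^{-\lambda/m^2})$-close to a polymorphism.
\end{lemma}
\begin{proof}
Let $\eta = \alpha^{-k} e^{-\lambda/m^2}$. We can assume that $\eta \le 1/|\Delta_i|$ for all $i$, since otherwise any constant polymorphism is close enough. For $y \in P^J$, let
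\[
 D_i(y) = \{\sigma \in \Delta_i : \Pr[f_i(x) = \sigma \mid x_J = y] \ge \eta\}.
\]
This set is non-empty. Since the voters are independent, it depends only on the entries of $y$ on issue $i$.

We claim that $D_1(y) \times \cdots \times D_m(y) \subseteq Q$. Given $z$ in this product, let $X^i$ be $\mu$ conditioned on $x_J = y$ and $f_i(x) = z_i$. This event has probability at least $\alpha^k\eta$, and so $\cost(X^i) \le \lambda/m^2$ by \Cref{lem:single}(a). Merging $X^1,\dots,X^m$ gives an ensemble of cost at most $\lambda$. If $z \notin Q$ then this is a witness against $J$, which proves the claim.

Let $f'_i(x) = f_i(x)$ if $f_i(x) \in D_i(x_J)$, and otherwise let $f'_i(x)$ be the first element of $D_i(x_J)$ in some fixed order. Then $f'$ is an aggregator, and by the claim it is a polymorphism. Moreover, $\Pr[f_i \neq f'_i] \le |\Delta_i|\eta$.
\end{proof}

The next two lemmas transfer properties of exact polymorphisms to safe sets.

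\begin{lemma} \label{lem:covering}
For every $L$ there is $c_L > 0$ such that the following holds whenever $1 \le \lambda \le c_L\Lambda$. In every partition of $[n]$ into at most $L$ classes, some union of at most $k$ classes is $\lambda$-safe.
\end{lemma}
\begin{proof}
Otherwise, for each union of at most $k$ classes, choose a witness against it of cost at most $\lambda$. Merge these witnesses into one ensemble, which has at most $m2^L$ profiles and cost at most $4^L\lambda$. If $c_L$ is small enough, then by \Cref{lem:span}, its span with respect to the given partition avoids $B$ with positive probability.

Fix such a realization. The corresponding minor $g$ of $f$ is a polymorphism, and so at most $k$ blocs certify it. These blocs lie in a union $U$ of at most $k$ classes. The profiles of the witness against $U$ belong to the span and agree on these blocs. Yet they yield an outcome outside $Q$, a contradiction.
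\end{proof}

\begin{lemma} \label{lem:sunflower}
There are constants $A \ge 1$ and $c' > 0$ such that the following holds whenever $1 \le \lambda \le c'\Lambda$. If $V_1,\dots,V_M$ are pairwise disjoint and $U \cup V_t$ is $A\lambda$-safe for every $t$, then $U$ is $\lambda$-safe.
\end{lemma}
\begin{proof}
We can assume that each $V_t$ is disjoint from $U$. Suppose that $X$ is a witness against $U$ of cost at most $\lambda$. Form its span with respect to the partition whose classes are $U,V_1,\dots,V_M$ and the set of remaining voters. If $c'$ is small enough then the span avoids $B$ with probability at least $1/2$.

When this happens, the corresponding minor is a polymorphism. The profiles of $X$ show that the blocs inside $U$ do not certify it. By \Cref{lem:sunflower-exact}, for some $t$ the blocs inside $U \cup V_t$ do not certify it either. Hence there are $v^1,\dots,v^m \in P^I$, which agree on all indices whose class is $U$ or $V_t$, such that
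\begin{equation} \label{eq:violation}
 (f_1(X[v^1]),\dots,f_m(X[v^m])) \notin Q.
\end{equation}

The number of choices for $(t,v^1,\dots,v^m)$ is bounded by a constant. Hence for some fixed choice, \eqref{eq:violation} holds with probability at least a constant $\theta > 0$. For this choice, the ensemble $(X[v^1],\dots,X[v^m])$ always agrees on $U \cup V_t$. It is obtained from $X$ by substitution, and has cost at most $\lambda$. Conditioning it on \eqref{eq:violation} gives a witness against $U \cup V_t$ of cost at most $3\lambda/\theta$. The lemma follows with $A = 3/\theta$.
\end{proof}

\subsection*{Finding the voters}

The safe sets given by \Cref{lem:covering} may contain many voters. Repeatedly halving them would lose a constant factor in $\lambda$ at each of $\log n$ steps. The following argument loses only $k$ such factors. Define $L_0 = 1$ and $L_s = L_{s-1}(2M)^{2^{L_{s-1}}}$.

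\begin{lemma} \label{lem:committee}
Let $s \ge 0$ and $\lambda \ge 1$ satisfy $A^s\lambda \le c'\Lambda$. Suppose that in every partition of $[n]$ into at most $L_s$ classes, some union of at most $s$ classes is $A^s\lambda$-safe. Then some set of at most $s$ voters is $\lambda$-safe.
\end{lemma}
\begin{proof}
The proof is by induction on $s$. When $s = 0$, the assumption says that the empty set is $\lambda$-safe. Let $s \ge 1$. If the assumption holds also for $s-1$ then we are done. Otherwise, there is a partition $\cL$ into at most $L_{s-1}$ classes in which no union of at most $s-1$ classes is $A^{s-1}\lambda$-safe.

Let $U$ be such a union. Say that a set $V$ \emph{completes} $U$ if $U \cup V$ is $A^s\lambda$-safe. The empty set does not complete $U$. By \Cref{lem:sunflower}, no $M$ pairwise disjoint sets all complete $U$.

Choose pairwise disjoint inclusion-minimal sets that complete $U$, one after the other, until the set of remaining voters does not complete $U$. Fewer than $M$ sets are chosen. Split each chosen set of size at least $2$ into two non-empty parts; by minimality, neither part completes $U$. Together with the set of remaining voters, we obtain a partition $\cL_U$ of $[n]$ into at most $2M$ classes. Each class is either a singleton or does not complete $U$. Therefore
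\begin{equation} \label{eq:singleton}
 \text{a set that completes $U$ and lies inside one class of $\cL_U$ is a singleton.}
\end{equation}

The common refinement of $\cL$ and all the $\cL_U$ has at most $L_s$ classes. By assumption it has classes $V_1,\dots,V_t$, with $t \le s$, whose union is $A^s\lambda$-safe. Fix $a \in [t]$, and let $U$ be the union of the classes of $\cL$ that contain the sets $V_b$ with $b \neq a$. There are at most $s-1$ such classes, and $V_a$ completes $U$. By \eqref{eq:singleton}, $V_a$ is a singleton. Thus $V_1 \cup \cdots \cup V_t$ is a $\lambda$-safe set of at most $s$ voters.
\end{proof}

We can now prove \Cref{thm:main}. Let $\lambda = \min(c',c_{L_k})\Lambda/A^k$. If $\lambda < 1$ then $\delta$ is bounded below by a constant, and the theorem holds for large enough $C$. Otherwise, \Cref{lem:covering} shows that the assumption of \Cref{lem:committee} holds for $s = k$. Hence some set of at most $k$ voters is $\lambda$-safe. By \Cref{lem:rounding}, $f$ is $O(e^{-\lambda/m^2})$-close to a polymorphism, and $e^{-\lambda/m^2} = \delta^c$ for a constant $c > 0$.

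\section{Exact minors}
\label{sec:minor}

We now drop all assumptions on the polymorphisms of $(P,Q)$, and prove the following theorem.

\thmminor*

A set $U \subseteq [n]$ is \emph{$\lambda$-essential} for issue $i$ if there is an ensemble $(X,Y)$ of cost at most $\lambda$ such that with probability $1$, the profiles agree outside $U$ and $f_i(X) \neq f_i(Y)$. This property is preserved when we enlarge $U$ or increase $\lambda$, and the empty set never has it. In this section we put $A = 3(k+3)$.

\begin{lemma} \label{lem:union}
Let $\lambda \ge 1$ and $t \le k+3$. If $U_1 \cup \cdots \cup U_t$ is $\lambda$-essential for $i$, then some $U_s$ is $A\lambda$-essential for $i$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be the ensemble given by the definition. Let $Z^s$ agree with $Y$ on $U_1 \cup \cdots \cup U_s$ and with $X$ elsewhere, so that $Z^0 = X$ and $Z^t = Y$. For some $s$, we have $f_i(Z^{s-1}) \neq f_i(Z^s)$ with probability at least $1/t$. The pair $(Z^{s-1},Z^s)$ agrees outside $U_s$, and has cost at most $\lambda$ by substitution. Conditioning on $f_i(Z^{s-1}) \neq f_i(Z^s)$ gives a pair of cost at most $3t\lambda$.
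\end{proof}

Let $\rho_i(\lambda)$ be the largest number of pairwise disjoint sets that are $\lambda$-essential for $i$, or $k+1$ if that number exceeds $k$. This is a non-decreasing function of $\lambda$.

\begin{lemma} \label{lem:junta}
Let $\lambda \ge 1$, and suppose that $\rho_i(\lambda) = \rho_i(A\lambda) \le k$. Then there is a set $J_i$ of at most $k$ voters, and a function $h_i$ of their entries on issue $i$, such that $\Pr[f_i \neq h_i] = O(e^{-\lambda/4})$.
\end{lemma}
\begin{proof}
We first find $J_i$ whose complement is not $\lambda$-essential. Let $r = \rho_i(\lambda)$. If $r = 0$, we take $J_i = \emptyset$. Otherwise, let $U_1,\dots,U_r$ be disjoint $\lambda$-essential sets. By enlarging one of them, we can assume that they partition $[n]$. Since $\rho_i(A\lambda) = r$, no $U_s$ contains two disjoint $A\lambda$-essential sets.

Let $V$ be a minimal $A\lambda$-essential subset of $U_s$, and let $j_s \in V$. By \Cref{lem:union}, one of the sets
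\[
 \{j_s\}, \quad V \setminus \{j_s\}, \quad U_s \setminus V
\]
is $A\lambda$-essential. The second is excluded by minimality, and the third because it is disjoint from $V$. Hence $\{j_s\}$ is $A\lambda$-essential, and so $U_s \setminus \{j_s\}$ is not. Let $J_i = \{j_1,\dots,j_r\}$. By \Cref{lem:union} again, the complement of $J_i$ is not $\lambda$-essential.

Now let $\eta = \alpha^{-k}e^{-\lambda/4}$ and $y \in P^{J_i}$. Suppose that two different values of $f_i$ each have probability at least $\eta$ given $x_{J_i} = y$. Conditioning $\mu$ on $x_{J_i} = y$ and on either value gives two random profiles of cost at most $\lambda/4$. Merging them shows that the complement of $J_i$ is $\lambda$-essential, a contradiction. We can therefore take $h_i(y)$ to be the most likely value of $f_i$ given $x_{J_i} = y$, with ties broken in a fixed order. The probability of disagreement is at most $|\Delta_i|\eta$.
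\end{proof}

To prove \Cref{thm:minor}, we choose a scale at which all the $\rho_i$ are stable. Let $H \ge A$ be a large constant, to be fixed below; the constants in $O(\cdot)$ do not depend on it. Put
\[
 T = 2m(k+1) + 2, \qquad c = H^{-T}, \qquad \lambda_t = H^{t} c \ln(1/\delta) \quad (0 \le t \le T).
\]
By choosing $\delta_0$ after $H$, we can make $\lambda_0$ as large as we wish. The sum $\sum_i \rho_i$ is non-decreasing and takes values in $\{0,\dots,m(k+1)\}$. Hence there is an even $t \le T-2$ such that $\rho_i(\lambda_t) = \rho_i(\lambda_{t+2})$ for all $i$. Let $S = \{i : \rho_i(\lambda_t) \le k\}$.

\paragraph{The set to avoid.} For $i \in S$, apply \Cref{lem:junta} with $\lambda = \lambda_{t+1}$ to obtain $J_i$ and $h_i$. Let $J = \bigcup_{i \in S} J_i$. Let $B$ consist of the profiles $x$ such that $f(x) \notin Q$, or $f_i(x) \neq h_i(x)$ for some $i \in S$. Then
\[
 \mu(B) \le \delta + O(e^{-\lambda_{t+1}/4}) \le e^{-\lambda_{t+1}/5} \le \delta^c.
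\]

\paragraph{The ensemble.} For each $i \notin S$, choose $k+1$ disjoint sets that are $\lambda_t$-essential for $i$, together with the pairs of profiles that show this. For each outcome $q$ of probability at least $\delta^c = e^{-\lambda_0}$, take $\mu$ conditioned on $f(x) = q$. This gives $O(1)$ ensembles, each of cost at most $\lambda_t$. Merge them into an ensemble $X$ of cost $O(\lambda_t)$.

Let $\cL$ be the partition generated by the chosen essential sets, which has at most $(k+2)^m$ classes. By \Cref{lem:span}, the span of $X$ with respect to $\cL$ and $J$ meets $B$ with probability $O(\lambda_t/\lambda_{t+1}) = O(1/H)$. We fix $H$ so that this is less than $1$, and choose a realization whose span avoids $B$. Let $g$ be the corresponding minor, which has $O(1)$ blocs.

\paragraph{The properties of the minor.} Part (a) holds since the span avoids $B$. Part (b) holds since the span contains the profiles of $X$.

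For (c), suppose first that $i \notin S$. For each of the $k+1$ chosen sets $U$, the span contains two profiles that agree outside $U$ and have different values of $f_i$. Every bloc lies inside $U$ or outside it, and so $g_i$ depends on a bloc inside $U$. Thus $g_i$ depends on more than $k$ blocs, and there is nothing to prove.

If $i \in S$, then $f_i = h_i$ throughout the span, and each voter in $J_i$ is a bloc. Hence $g_i$ is the function $h_i$ of these blocs, and $\Pr[f_i \neq h_i] \le \mu(B) \le \delta^c$.

\section{Wilson domains}
\label{sec:wilson}

Next we derive the linear bound.

\thmwilson*

\Cref{thm:minor} will show that $f$ is polynomially close to a dictatorship. To improve the distance, we need to know that deviations on different issues rarely occur together.

Call a non-empty set $T \subseteq [m]$ \emph{connected} if the following graph on $P$ is connected: two ballots are adjacent if they agree on some issue in $T$. The next lemma is a small-set expansion inequality of a standard kind, going back to Ahlswede and G\'acs~\cite{AG76}. We include a proof.

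\begin{lemma} \label{lem:expansion}
Let $T$ be connected. For $i \in T$, let $E_i$ be a set of profiles that depends only on the entries on issue $i$, with $\mu(E_i) \le \epsilon \le 1$. Then $\mu\bigl(\bigcap_{i \in T} E_i\bigr) \le \epsilon^{1+\gamma}$, where $\gamma = \alpha^2/(2m|P|^2)$.
\end{lemma}
\begin{proof}
We use the superscript $(i)$ for the marginal on issue $i$. Let $\theta = m\gamma$. We first show that every distribution $p$ on $P$ satisfies
\begin{equation} \label{eq:one-voter}
 \sum_{i \in T} \KL{p^{(i)}}{\mu_j^{(i)}} \le (|T| - \theta) \KL{p}{\mu_j}.
\end{equation}
Let $u = p/\mu_j$, and let $u_i$ be the conditional expectation of $u$ under $\mu_j$ given the entry on issue $i$. By Pinsker's inequality,
\[
 \KL{p}{\mu_j} - \KL{p^{(i)}}{\mu_j^{(i)}} = \KL{p}{u_i\mu_j} \ge \tfrac12 \|u - u_i\|_{L^1(\mu_j)}^2.
\]
Let $R = \max u - \min u$, so that $\KL{p}{\mu_j} \le \Var(u) \le R^2$. We can assume that $R > 0$. Since $T$ is connected, there are $i \in T$ and ballots $a,b$ such that $a_i = b_i$ and $|u(a) - u(b)| \ge R/|P|$. As $u_i(a) = u_i(b)$, we get $\|u - u_i\|_{L^1(\mu_j)} \ge \alpha R/|P|$. For this $i$ the difference above is at least $\theta\KL{p}{\mu_j}$, and for the others it is non-negative. This proves \eqref{eq:one-voter}.

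Now let $E = \bigcap_{i \in T} E_i$, which we can assume to be non-empty, and let $X$ be $\mu$ conditioned on $E$. Since $X$ always lies in $E_i$, the chain rule and convexity give
\[
 \ln(1/\epsilon) \le \KL{X^{(i)}}{\mu^{(i)}} \le \sum_j \Ex\bigl[\KL{p_j^{(i)}}{\mu_j^{(i)}}\bigr],
\]
where $p_j$ is the distribution of $X_j$ given the earlier ballots. Summing over $i \in T$ and using \eqref{eq:one-voter}, we obtain $|T|\ln(1/\epsilon) \le (|T| - \theta)\ln(1/\mu(E))$. The lemma follows since $|T|/(|T| - \theta) \ge 1 + \gamma$.
\end{proof}

We turn to the proof of \Cref{thm:wilson}. Take $c$ from \Cref{thm:minor} with $k = 1$. The assumption on $f$ implies that $C\delta^c \le 1$, so by choosing $C$ large we can assume that $\delta$ is smaller than any given constant. We also take $C \ge \prod_i |\Sigma_i|$. Then each value of each $f_i$ occurs in some outcome of probability at least $\delta^c$.

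The minor $g$ given by \Cref{thm:minor} is therefore a polymorphism in which all $g_i$ are onto. Hence it is a dictatorship, given by permutations $\phi = (\phi_1,\dots,\phi_m)$ that map $P$ into $P$. By part (c) of that theorem, the dictating bloc is a single voter $j$, and $f$ is $\delta^c$-close to the dictatorship $x \mapsto \phi(x_j)$.

Let $\nu$ be the distribution of the ballots $y$ of the voters other than $j$. Fixing $y$ in $f$ gives an aggregator $\psi^y$ for one voter. Define
\[
 E_i = \{y : \psi^y_i \neq \phi_i\}, \qquad B' = \{y : \psi^y \text{ is not a polymorphism}\}, \qquad \epsilon = \nu(E_1 \cup \cdots \cup E_m).
\]
Every ballot of voter $j$ has probability at least $\alpha$, and so $\nu(B') \le \delta/\alpha$ and $\epsilon \le m\delta^c/\alpha$. The aggregator $f$ is $\epsilon$-close to the dictatorship, and it remains to bound $\epsilon$.

\paragraph{Exact deviations are connected.} Let $y \notin B'$, and suppose that $T = \{i : y \in E_i\}$ is non-empty. We claim that $T$ is connected. Otherwise, let $K \neq P$ be a component of the corresponding graph. For two ballots $a,b$, define
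\[
 e(a,b) =
 \begin{cases}
 \psi^y(a) & \text{if } b \in K, \\
 \phi(a) & \text{otherwise}.
 \end{cases}
\]
If $i \in T$ then $b_i$ determines whether $b \in K$, and if $i \notin T$ then $\psi^y_i = \phi_i$. Hence $e$ is an aggregator. It is a polymorphism since $\psi^y$ and $\phi$ are. Taking $b \notin K$ shows that every $e_i$ is onto. For $i \in T$, however, $e_i$ depends on both voters. This is impossible in a Wilson domain.

\paragraph{Conclusion.} The set $E_i$ depends only on the entries on issue $i$. By the claim and \Cref{lem:expansion}, applied to $\nu$,
\[
 \epsilon \le \nu(B') + \sum_{T \text{ connected}} \nu\Bigl(\bigcap_{i \in T} E_i\Bigr) \le \frac{\delta}{\alpha} + 2^m\epsilon^{1+\gamma}.
\]
Since $\epsilon \le m\delta^c/\alpha$ and $\delta$ is small, we have $2^m\epsilon^\gamma \le 1/2$. Therefore $\epsilon \le 2\delta/\alpha$.

\section{Trivial predicates}
\label{sec:trivial}

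It remains to prove the following theorem, which we then illustrate on two families of predicates.

\thmtrivial*

By~\cite[Theorem~1.3]{Filmus25}, every polymorphism of $P$ has dictatorial type or certificate type, and so is $1$-certified. The first statement now follows from \Cref{thm:main}.

For the second statement, note that a polymorphism of certificate type has a constant component, since $P$ is not the full product. Hence $P$ is a Wilson domain. Suppose that $f$ is $O(\delta^c)$-close to a polymorphism of dictatorial type. As $\Phi$ consists of permutations, each $f_i$ takes each value with probability at least $\alpha - O(\delta^c)$.

If $\delta$ is smaller than a suitable constant, then \Cref{thm:wilson} applies, and $f$ is $(2\delta/\alpha)$-close to a polymorphism which is a dictatorship. This polymorphism has no constant component, and so has dictatorial type. For larger $\delta$, the statement holds once $C$ is large enough. This completes the proof.

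\paragraph{Classification.} Let $m \ge q \ge 2$ with $(m,q) \neq (2,2)$, and let $P$ consist of all surjections $[m] \to [q]$. Filmus~\cite{Filmus26a} showed that in every polymorphism of $P$, either all $f_i$ apply the same permutation to the entry of one voter, or each element of $[q]$ is the value of some constant $f_i$. He credits the case $m = q$ to Falik and Friedgut~\cite{FF14}.

By \Cref{thm:trivial}, a $\delta$-approximate polymorphism is $O(\delta)$-close to an aggregator of the first kind, or $O(\delta^c)$-close to one of the second kind. The main theorem of~\cite{Filmus26a} states no rate, and when $m = q$ it needs the distribution to be invariant under permutations of $[q]$. Here the distribution is arbitrary, and may vary from voter to voter.

\paragraph{Budgets.} Let $m \ge 3$ and $s \ge 1$, and let $P = \{a \in \{0,\dots,s\}^m : a_1 + \cdots + a_m = s\}$ describe the division of $s$ units among $m$ projects. This predicate is not flexible. We check that its only polymorphisms are the constant ones and those that copy one ballot.

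Let $f$ be a polymorphism, let $i \neq i'$, and let $u \in \{0,\dots,s\}^n$ satisfy $u_j < s$. Write $e_j$ for the $j$th unit vector. Consider the profile in which project $i$ receives the amounts $u + e_j$, and a third project receives everything else. If voter $j$ moves one unit from $i$ to $i'$, the total of the outcome does not change. Therefore
\[
 f_i(u + e_j) - f_i(u) = f_{i'}(e_j) - f_{i'}(0).
\]
Taking $u = 0$ shows that the right-hand side is an integer $w_j$ that does not depend on $i'$. Hence $f_i(u) = f_i(0) + \sum_j w_j u_j$. Since $f_i$ takes values in $\{0,\dots,s\}$, we have $\sum_j |w_j| \le 1$. If $w_j = -1$ then $f_i(u) = s - u_j$, and the outcome has total $(m-1)s \neq s$. So either $f$ is constant, or $f_i(u) = u_j$ for all $i$.

By \Cref{thm:trivial}, a rule that decides each project separately, and balances the budget with probability $1 - \delta$, is $O(\delta)$-close to copying one voter or $O(\delta^c)$-close to a fixed division.

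\end{document}
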